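\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{{\rm GL}}
\newcommand{\OK}{\mathfrak O}
\newcommand{\ida}{\mathfrak a}
\newcommand{\KSQ}{K_{S,q}}
\newcommand{\MSQ}{M_{S,q}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ind}{Ind}

\title{Even Galois representations and an explicit cocycle for $\GL(2,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\rho$ be a Galois representation induced from a finite order character of the absolute Galois group of a real quadratic field. Under four conditions on the character, Ash and Doud attached $\rho$ to a Hecke eigenclass in the cohomology of $\GL(2,\Z)$ with infinite-dimensional coefficients. We give a short proof of their theorem, using only two of the conditions, by writing down a cocycle that is itself a Hecke eigenvector.
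\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a finite field of odd characteristic or a topological field of characteristic $0$. By a Galois representation we mean a continuous homomorphism $\rho:G_\Q\to\GL(2,\F)$ unramified at almost all primes. It is even or odd according as $\det\rho$ takes the value $1$ or $-1$ on complex conjugation. Over a finite field, odd irreducible representations come from modular forms, as Serre conjectured \cite{Serre} and Khare and Wintenberger proved \cite{KW}. They can therefore be found in the cohomology of congruence subgroups with finite-dimensional coefficients. Ash and Doud \cite{AD} showed that certain even representations can be found in the cohomology of $\GL(2,\Z)$ if infinite-dimensional coefficients are allowed. Their notion of attachment is the following.

\begin{definition}
Suppose that $v$ is a nonzero element of a Hecke module over $\F$, with $vT_\ell=a_\ell v$ and $vT_{\ell,\ell}=A_\ell v$ for almost all primes $\ell$. A Galois representation $\rho$ is {\em attached} to $v$ when
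\[\det(I-\rho(\Frob_\ell)X)=1-a_\ell X+A_\ell X^2\]
for almost all $\ell$.
\end{definition}

To a real quadratic field $K$ they associate a module $\MSQ$ (Definition~\ref{D:MSQ} below). Their main result \cite[Theorem 11.1]{AD} says that for suitable characters $\chi$ of $G_K$, the representation $\ind_{G_K}^{G_\Q}\chi$ is even and is attached to a class in $H^1(\GL(2,\Z),\MSQ^*)$, where $\MSQ^*$ is the $\F$-dual of $\MSQ$. We reprove this as Theorem~\ref{T:main}, in the last section, with the same module and the same Hecke operators but with fewer hypotheses on $\chi$.

The only earlier proof we know is the one in \cite{AD}. It computes the homology by Shapiro's lemma, breaks each Hecke operator into partial operators, and evaluates these by transfer and corestriction. The result is compared with a Laplacian on a Bruhat-Tits tree or a double cover of it, for functions satisfying a local constancy condition. Local eigenfunctions are then built separately at split and inert primes, and their product is shown to have the required global invariance.

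We replace these steps by two formulas. Let $\OK$ be the ring of integers of $K$, and let $\Lambda_y$ be the lattice spanned by a $\Q$-basis $y$ of $K$. The eigenclass is represented by the cocycle
\[c(g_0,g_1;y)=\psi(\Lambda_y)\bigl(h(g_1^{-1}y)-h(g_0^{-1}y)\bigr),\qquad
\psi(\Lambda)=\eta(\OK\Lambda)\,b([\OK\Lambda:\Lambda]).\]
Here $h$ is an integer-valued substitute for a logarithm, $\eta$ is $\chi$ times a sign, and $b$ is a multiplicative function given by a recurrence. The factor involving $h$ is invariant under all of $\GL(2,\Q)$, so the Hecke operators act only on $\psi$, where they are the classical sums over sublattices. The behavior of $\psi$ under homothety is visible from its formula, and a count of lines in a plane over $\Z/\ell\Z$ shows that it is an eigenfunction. One evaluation shows that $c$ is not a coboundary. In characteristic $0$ the same formulas realize arbitrary eigenvalues of the $T_\ell$ (Corollary~\ref{C:all}).

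Several ingredients are not new. The idea of using functions on lattices comes from \cite{AD}, and the recurrence for $b$ occurs in \cite[Section 9]{AD} in the language of trees. Over $\mathbb C$ it is the recurrence for the spherical vector in a Waldspurger model; see Keaton and Pitale \cite[Section 3.2]{KP}, who extend formulas of Bump, Friedberg and Furusawa \cite{BFF}. The count in Lemma~\ref{L:count} is familiar from the theory of isogenies and of Heegner points \cite{Kohel,CV}. It is also standard that cup product with a class coming from $\GL(2,\Q)$ commutes with Hecke operators, and the class defined by $h$ is a cohomological counterpart of the fundamental class of a unit group (see, for example, \cite[Section 2]{Molina}). Our contribution is to use this class, together with the global formula for $\psi$, to avoid computing the cohomology at all.

We take only definitions from \cite{AD}, and the proof depends on none of the results just cited. Beyond the definition of group cohomology and basic algebraic number theory (factorization of ideals, the unit theorem, and the Chebotarev density theorem), we use only that a subgroup of a free abelian group is free.

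\section{Lattices in $K$ and their sublattices}

Let $K$ be a real quadratic field with discriminant $d$, ring of integers $\OK=\Z[\omega]$, and quadratic Dirichlet character $\theta$. Write $\Gamma=\GL(2,\Z)$ and $G=\GL(2,\Q)$.

Denote by $Y$ the set of column vectors in $K^2$ whose entries form a $\Q$-basis of $K$. The group $G$ acts on $Y$ from the left, $K^\times$ acts freely from the right by scalar multiplication, and the two actions commute. A {\em lattice} is the $\Z$-span $\Lambda_y$ of the entries of some $y\in Y$. We have $\Lambda_{y\alpha}=\alpha\Lambda_y$, and $\Lambda_y=\Lambda_{y'}$ exactly when $\Gamma y=\Gamma y'$. The vector $\bar\omega={}^t(\omega,1)$ spans $\OK$.

\begin{definition}
For a lattice $\Lambda$, let $\OK\Lambda$ be the fractional ideal that it generates, and put $f(\Lambda)=[\OK\Lambda:\Lambda]$.
\end{definition}

Clearly $f(\alpha\Lambda)=f(\Lambda)$ for all $\alpha\in K^\times$.

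\begin{lemma}\label{L:count}
Let $\ell\nmid d$ be prime, let $\Lambda$ be a lattice, and put $\ida=\OK\Lambda$ and $f=f(\Lambda)$. As $\Lambda'$ runs through the $\ell+1$ sublattices of index $\ell$ in $\Lambda$, the pair $(\OK\Lambda',f(\Lambda'))$ takes the following values.
\begin{enumerate}[(a)]
\item If $\ell\mid f$, it is $(\ell\ida,f/\ell)$ once, and $(\ida,\ell f)$ the other $\ell$ times.
\item If $\ell\nmid f$, it is $(\lambda\ida,f)$ once for each prime ideal $\lambda$ of norm $\ell$, and $(\ida,\ell f)$ the other $\ell-\theta(\ell)$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[\ida:\OK\Lambda']\,f(\Lambda')=[\ida:\Lambda']=\ell f$, it is enough to find $\OK\Lambda'$. Consider the natural map of planes over $\Z/\ell\Z$
\[\pi:\Lambda/\ell\Lambda\to\ida/\ell\ida.\]
Its image generates $\ida/\ell\ida$ over $\OK$, and it is bijective exactly when $\ell\nmid f$. The sublattices $\Lambda'$ correspond to the lines $\Lambda'/\ell\Lambda$ in its source. The ideal $\OK\Lambda'$ contains $\ell\ida$, and $\OK\Lambda'/\ell\ida$ is generated over $\OK$ by $\pi(\Lambda'/\ell\Lambda)$.

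(a) Here $\pi$ has rank one. Its kernel gives $\OK\Lambda'=\ell\ida$. Every other line maps onto the image of $\pi$, and so gives $\OK\Lambda'=\ida$.

(b) Here $\pi$ matches the lines of the two planes. A line in $\ida/\ell\ida$ generates the whole plane unless it is an $\OK$-submodule. The lines that are submodules are the $\lambda\ida/\ell\ida$ with $\lambda$ of norm $\ell$, and there are $1+\theta(\ell)$ of them.
\end{proof}

\section{The coefficient module $\MSQ$ and its dual}\label{S:module}

We recall the definitions of \cite[Sections 3 and 4]{AD}. Let $p$ be the characteristic of $\F$ if that is positive, and let $p=1$ otherwise. Fix integers $N\geq1$ and $M\geq3$. (In \cite{AD}, $M$ divides $pdN$. We will not need this.)

For $n\geq1$, let $\Z_{(n)}$ be the ring of rational numbers with denominator prime to $n$. Put $S_0=\GL(2,\Z_{(pdN)})$, and let $S$ consist of the elements of $S_0\cap\GL(2,\Z_{(M)})$ congruent to $I$ modulo $M$. Define a homomorphism $r:K^\times\to G$ by $r(\alpha)\bar\omega=\bar\omega\alpha$, and put $K_{S_0}=r^{-1}(S_0)$ and $K_S=r^{-1}(S)$. If $\alpha\in K_{S_0}$, then $\alpha^{\pm1}\in\Z_{(pdN)}[\omega]$, so $\alpha\OK$ is prime to $pdN$. We identify the group $Z$ of scalar matrices in $S_0$ with $\Q^\times\cap K_{S_0}$. It is generated by $-1$ and the primes $\ell\nmid pdN$, and $\theta$ defines a character $q:Z\to\{\pm1\}$.

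Let $q^*$ be the character of the group of fractional ideals of $K$ that is $-1$ on inert primes and $1$ on all other primes, and write $q^*(\alpha)=q^*(\alpha\OK)$. Since $K$ is real, $\theta(-1)=1$. Comparing values on generators, we see that $q^*=q$ on $Z$.

\begin{definition}\label{D:MSQ}
Let $\KSQ$ be the kernel of $q^*$ on $K_S$. The $S_0$-module $\MSQ$ consists of the formal sums $\sum_{x\in Y/\KSQ}m_xx$, with $m_x\in\F$, that are supported on finitely many $Z$-orbits and satisfy $m_{\zeta x}=q^{-1}(\zeta)m_x$ for $\zeta\in Z$. The action of $S_0$ comes from its action on $Y$.
\end{definition}

It is convenient to treat $Z$ and $\KSQ$ together.

\begin{definition}
Put $H=Z\KSQ\subset K^\times$. A function $\phi:Y\to\F$ is {\em homogeneous} if $\phi(y\alpha)=q^*(\alpha)\phi(y)$ for all $y\in Y$ and $\alpha\in H$. A function $\psi$ on lattices is homogeneous if $y\mapsto\psi(\Lambda_y)$ is.
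\end{definition}

\begin{lemma}\label{L:dual}
The dual $\MSQ^*$ is the space of homogeneous functions on $Y$. The transpose of $s\in S_0$ takes $\phi$ to the function $y\mapsto\phi(sy)$.
\end{lemma}

\begin{proof}
Pulling coefficients back to $Y$ identifies $\MSQ$ with the homogeneous functions $m$ supported on finitely many $H$-orbits, with $(sm)(y)=m(s^{-1}y)$. This space is a direct sum of lines, one for each $H$-orbit, and the space of all homogeneous functions is the product of the same lines. Since $q^*$ takes the values $\pm1$, the pairing $\langle\phi,m\rangle=\sum_{y\in Y/H}\phi(y)m(y)$ is well defined. It identifies the product with the dual of the sum, and $\langle\phi,sm\rangle=\sum_{y\in Y/H}\phi(sy)m(y)$.
\end{proof}

\section{Cocycles from functions on lattices}

The standard resolution $P_n=\F[G^{n+1}]$ of $\F$ is free over $\F G$, and hence over $\F\Gamma$. So $P_\bullet\otimes_{\F\Gamma}\MSQ$ computes $H_*(\Gamma,\MSQ)$, and the dual complex computes $H^*(\Gamma,\MSQ^*)$; see \cite[Sections I.5 and III.1]{Brown}. For $s\in S_0$ with $\Gamma s\Gamma=\coprod_i\Gamma s_i$, the Hecke operator $T_s$ acts on chains by $z\otimes m\mapsto\sum_is_iz\otimes s_im$, and on cochains by the transpose. This is the convention of \cite[Sections 5 and 8]{AD}. For a prime $\ell\nmid pdN$, the choices $s=\diag(\ell,1)$ and $s=\ell I$ give $T_\ell$ and $T_{\ell,\ell}$.

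By Lemma~\ref{L:dual}, an $n$-cochain is a function $c:G^{n+1}\times Y\to\F$ that is homogeneous in the last variable and satisfies
\[c(\gamma g_0,\dots,\gamma g_n;\gamma y)=c(g_0,\dots,g_n;y)\qquad(\gamma\in\Gamma).\]
The coboundary $\partial$ is the usual alternating sum omitting one $g_j$ at a time, and
\begin{equation}\label{E:hecke}
(cT_s)(g_0,\dots,g_n;y)=\sum_ic(s_ig_0,\dots,s_ig_n;s_iy).
\end{equation}

We first construct the substitute for a logarithm.

\begin{lemma}\label{L:log}
There are a unit $\delta\in H\cap\OK^\times$, a homomorphism $\nu:H\to\Z$ with $\nu(\delta)=1$, and a function $h:Y\to\Z$ such that $h(y\alpha)=h(y)+\nu(\alpha)$ for all $y\in Y$ and $\alpha\in H$.
\end{lemma}

\begin{proof}
We have $r(\OK^\times)\subset\Gamma$, the group $\GL(2,\Z/M\Z)$ is finite, and $q^*$ is trivial on units. Hence $\KSQ$ contains a subgroup of finite index in $\OK^\times$. Since $-1\in H$, the unit theorem gives $U:=H\cap\OK^\times=\{\pm\delta^k:k\in\Z\}$ with $\delta$ of infinite order. The quotient $H/U$ embeds in the free abelian group of fractional ideals, so it is free, and $U$ is a direct factor of $H$. Let $\nu$ be a projection $H\to U$ followed by $\pm\delta^k\mapsto k$. Finally, $H$ acts freely on $Y$, so we may choose a point $y_0$ in each orbit and set $h(y_0\alpha)=\nu(\alpha)$.
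\end{proof}

\begin{theorem}\label{T:cocycle}
Let $\psi$ be a homogeneous function on lattices with $\psi(\OK)\neq0$. Suppose that for each prime $\ell\nmid pdN$ there is an $a_\ell\in\F$ such that
\begin{equation}\label{E:eigen}
\sum_{\Lambda'\subset\Lambda,\ [\Lambda:\Lambda']=\ell}\psi(\Lambda')=a_\ell\,\psi(\Lambda)
\end{equation}
for all lattices $\Lambda$. Then
\[c(g_0,g_1;y)=\psi(\Lambda_y)\bigl(h(g_1^{-1}y)-h(g_0^{-1}y)\bigr)\]
is a cocycle whose class in $H^1(\Gamma,\MSQ^*)$ is nonzero, and for all $\ell\nmid pdN$ we have $cT_\ell=a_\ell c$ and $cT_{\ell,\ell}=\theta(\ell)c$.
\end{theorem}

\begin{proof}
Put $u(g_0,g_1;y)=h(g_1^{-1}y)-h(g_0^{-1}y)$. For $\alpha\in H$ and $g\in G$,
\[u(g_0,g_1;y\alpha)=u(g_0,g_1;y)=u(gg_0,gg_1;gy),\]
the first equality holding because the two terms $\nu(\alpha)$ cancel. As $y\mapsto\psi(\Lambda_y)$ is homogeneous and $\Gamma$-invariant, $c$ is a cochain. It is a cocycle because $u(g_0,g_1;y)+u(g_1,g_2;y)=u(g_0,g_2;y)$.

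By \eqref{E:hecke} and the $G$-invariance of $u$,
\[(cT_s)(g_0,g_1;y)=u(g_0,g_1;y)\sum_i\psi(\Lambda_{s_iy}).\]
For $s=\diag(\ell,1)$, the double coset consists of all integer matrices of determinant $\pm\ell$. The $\Lambda_{s_iy}$ are then the sublattices of index $\ell$ in $\Lambda_y$, each occurring once, and the sum is $a_\ell\psi(\Lambda_y)$. For $s=\ell I$, the sum is the single term $\psi(\ell\Lambda_y)=\theta(\ell)\psi(\Lambda_y)$.

Finally, let $\gamma=r(\delta)\in\Gamma$, so that $\gamma\bar\omega=\bar\omega\delta$. Since $q^*(\delta)=1$, every $0$-cochain $v$ satisfies
\[(\partial v)(I,\gamma^{-1};\bar\omega)=v(\gamma^{-1};\bar\omega)-v(I;\bar\omega)=v(I;\bar\omega\delta)-v(I;\bar\omega)=0.\]
But $c(I,\gamma^{-1};\bar\omega)=\psi(\OK)\nu(\delta)=\psi(\OK)\neq0$, so $c$ is not a coboundary.
\end{proof}

\section{Constructing the eigenfunction}

The parameters $t_\ell$ in the next theorem will all be $0$ in the proof of Theorem~\ref{T:main}.

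\begin{theorem}\label{T:psi}
Let $\chi$ be an $\F^\times$-valued character of the group of fractional ideals of $K$ prime to $pdN$, with $\chi(\alpha\OK)=1$ for all $\alpha\in H$. For each prime $\ell\nmid pdN$, choose $t_\ell\in\F$ and put
\[a_\ell=\sum_{\lambda}\chi(\lambda)+(\ell-\theta(\ell))t_\ell,\]
where $\lambda$ runs through the prime ideals of norm $\ell$. Then there is a homogeneous function $\psi$ on lattices that satisfies $\psi(\OK)=1$ and \eqref{E:eigen} for all $\ell\nmid pdN$.
\end{theorem}

\begin{proof}
Extend $\chi$ to all fractional ideals by giving it the value $1$ on the primes dividing $pdN$, and put $\eta=\chi q^*$. Then $\eta(\alpha\OK)=q^*(\alpha)$ for $\alpha\in H$. For $\ell\nmid pdN$ we have $\eta(\ell\OK)=\theta(\ell)$, and $\eta(\lambda)=\chi(\lambda)$ if $\lambda$ has norm $\ell$.

Define a function $b$ from the positive integers to $\F$, multiplicative on coprime arguments and with $b(1)=1$, by its values on prime powers. If $\ell\mid pdN$, set $b(\ell^k)=0$ for $k\geq1$. Otherwise $\ell$ is invertible in $\F$, and we define $b(\ell^k)$ by
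\[b(\ell)=t_\ell,\qquad \theta(\ell)b(\ell^{k-1})+\ell\,b(\ell^{k+1})=a_\ell\,b(\ell^k)\quad(k\geq1).\]
Now set
\[\psi(\Lambda)=\eta(\OK\Lambda)\,b(f(\Lambda)).\]
Then $\psi(\OK)=1$, and $\psi$ is homogeneous because $\psi(\alpha\Lambda)=\eta(\alpha\OK)\psi(\Lambda)$ for every $\alpha\in K^\times$.

Let $\ell\nmid pdN$, and write $\ida=\OK\Lambda$ and $f=f(\Lambda)$. We evaluate the left side of \eqref{E:eigen} using Lemma~\ref{L:count} and the multiplicativity of $b$. If $\ell\mid f$, it is
\[\eta(\ida)\bigl(\theta(\ell)b(f/\ell)+\ell\,b(\ell f)\bigr)=a_\ell\,\eta(\ida)b(f),\]
by the recurrence. If $\ell\nmid f$, then $b(\ell f)=t_\ell b(f)$, and it is
\[\eta(\ida)\Bigl(\sum_\lambda\chi(\lambda)b(f)+(\ell-\theta(\ell))b(\ell f)\Bigr)=a_\ell\,\eta(\ida)b(f).\qedhere\]
\end{proof}

The following consequence is not needed for the main theorem.

\begin{corollary}\label{C:all}
Suppose that $\F$ has characteristic $0$. For any family $(a_\ell)_{\ell\nmid dN}$ in $\F$, there is a nonzero class in $H^1(\Gamma,\MSQ^*)$ on which each $T_\ell$ acts by $a_\ell$ and each $T_{\ell,\ell}$ acts by $\theta(\ell)$. In particular, every Galois representation over $\F$ with determinant $\theta$ is attached to a class in this group.
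\end{corollary}

\begin{proof}
Take $\chi=1$ and $t_\ell=(a_\ell-1-\theta(\ell))/(\ell-\theta(\ell))$ in Theorem~\ref{T:psi}, and apply Theorem~\ref{T:cocycle}.
\end{proof}

\section{Galois representations}

If a character $\chi$ of $G_K$ is unramified outside $N$, we regard it as a character of the fractional ideals prime to $N$ by setting $\chi(\lambda)=\chi(\Frob_\lambda)$. The theorem below contains \cite[Theorem 11.1]{AD}, where it is assumed in addition that the fixed field of $\ker\chi$ has odd degree over $K$ and is Galois over $\Q$.

\begin{theorem}\label{T:main}
Let $K$ be a real quadratic field, and let $\F$ have characteristic $0$ or be finite of odd characteristic. Let $\chi:G_K\to\F^\times$ be a character with finite image, unramified outside the primes dividing a positive integer $N$. Let $M\geq3$, and form $K_{S_0}$, $\KSQ$ and $\MSQ$ as in Section~\ref{S:module}. Suppose that
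\begin{enumerate}[(1)]
\item $\chi(\alpha\OK)=1$ for all $\alpha\in\KSQ$, and
\item $\chi(\alpha\OK)=1$ for all $\alpha\in\Q^\times\cap K_{S_0}$.
\end{enumerate}
Then $\rho=\ind_{G_K}^{G_\Q}\chi$ is even, and there is a Hecke eigenclass in $H^1(\GL(2,\Z),\MSQ^*)$ to which $\rho$ is attached.
\end{theorem}

\begin{proof}
By (1) and (2), $\chi(\alpha\OK)=1$ for all $\alpha\in H$. Apply Theorem~\ref{T:psi} with every $t_\ell=0$, and then Theorem~\ref{T:cocycle}. We obtain a nonzero class on which, for every $\ell\nmid pdN$, the operator $T_{\ell,\ell}$ acts by $\theta(\ell)$ and $T_\ell$ acts by
\[a_\ell=\begin{cases}\chi(\lambda)+\chi(\lambda')&\text{if $\ell\OK=\lambda\lambda'$ splits,}\\ 0&\text{if $\ell$ is inert.}\end{cases}\]

The representation $\rho$ is unramified at these primes. Write it in a basis indexed by the two cosets of $G_K$ in $G_\Q$. If $\ell$ splits, $\rho(\Frob_\ell)$ is diagonal with entries $\chi(\lambda)$ and $\chi(\lambda')$, whose product is $\chi(\ell\OK)=1$. If $\ell$ is inert, $\rho(\Frob_\ell)$ is antidiagonal, and the product of its two nonzero entries is $\chi(\Frob_\ell^2)=\chi(\ell\OK)=1$. In both cases
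\[\det(I-\rho(\Frob_\ell)X)=1-a_\ell X+\theta(\ell)X^2,\]
so $\rho$ is attached to our class.

By the Chebotarev density theorem, the finite order character $\det\rho$ is the quadratic character of $K/\Q$. Since $K$ is real, this character is trivial on complex conjugation, and $\rho$ is even.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AD}
Avner Ash and Darrin Doud.
\newblock Even {G}alois representations and the cohomology of {${\rm GL}(2,\mathbb Z)$}.
\newblock arXiv:1702.07417, February 2017. All statements and numbering cited here refer to this version.

\bibitem{Brown}
Kenneth~S. Brown.
\newblock {\em Cohomology of groups}, volume~87 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York-Berlin, 1982.

\bibitem{BFF}
Daniel Bump, Solomon Friedberg, and Masaaki Furusawa.
\newblock Explicit formulas for the {W}aldspurger and {B}essel models.
\newblock {\em Israel J. Math.}, 102:125--177, 1997.

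\bibitem{CV}
Christophe Cornut and Vinayak Vatsal.
\newblock Nontriviality of {R}ankin-{S}elberg {$L$}-functions and {CM} points.
\newblock In {\em {$L$}-functions and {G}alois representations}, volume 320 of {\em London Math. Soc. Lecture Note Ser.}, pages 121--186. Cambridge Univ. Press, 2007.

\bibitem{KP}
Rodney Keaton and Ameya Pitale.
\newblock Restrictions of {E}isenstein series and {R}ankin-{S}elberg convolution.
\newblock arXiv:1706.09342, 2017.

\bibitem{KW}
Chandrashekhar Khare and Jean-Pierre Wintenberger.
\newblock Serre's modularity conjecture. {I}, {II}.
\newblock {\em Invent. Math.}, 178(3):485--504 and 505--586, 2009.

\bibitem{Kohel}
David Kohel.
\newblock {\em Endomorphism rings of elliptic curves over finite fields}.
\newblock PhD thesis, University of California, Berkeley, 1996.

\bibitem{Molina}
Santiago Molina.
\newblock Squares of toric period integrals in higher cohomology.
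\newblock arXiv:2309.11207, 2023.

\bibitem{Serre}
Jean-Pierre Serre.
\newblock Sur les repr\'esentations modulaires de degr\'e {$2$} de {${\rm Gal}(\overline{\bf Q}/{\bf Q})$}.
\newblock {\em Duke Math. J.}, 54(1):179--230, 1987.

\end{thebibliography}

\end{document}
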